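\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\F{{\mathbb F}}
\def\J{{\cal J}}
\def\LF{{\cal L}}
\def\ad{{\rm ad}}
\def\sgn{{\rm sgn}}
\def\Proof{\noindent{\sl Proof.}\ }
\def\Proofof#1{\noindent{\sl Proof of #1.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{prob}[defi]{Problem}
\newtheorem{prop}[defi]{Proposition}

\begin{document}

\title{Polynomial identities and local finiteness of algebras whose units
satisfy a group identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an algebra over a field $\F$ whose units satisfy a group identity
of length $\ell$. We prove the following results on two problems of Jespers,
Riley and Siciliano.
\begin{enumerate}
\item If $A$ is algebraic, then $A$ satisfies an explicit polynomial identity
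of degree at most $(\ell+1)^6$. The field $\F$ is arbitrary.
\item If $A$ is generated by algebraic elements, then $A$ is locally finite,
provided that $\F$ is infinite or has at least $\ell+2$ elements.
\end{enumerate}
We also characterize the algebraic algebras over a finite field whose units
satisfy a group identity, and we prove the second result for restricted
enveloping algebras over every field.
\medbreak
\noindent 2020 {\em Mathematics Subject Classification}.
16R40; 16R50; 16U60; 17B35.
\end{abstract}

\section{Introduction}

Throughout, $A$ is an associative algebra with $1$ over a field $\F$. We write
$A^\times$ for its unit group and $\J(A)$ for its Jacobson radical, and we use
the commutators $[x,y]=xy-yx$ and $(x,y)=x^{-1}y^{-1}xy$. Ideals and nilpotent
algebras are regarded as algebras without $1$. We fix a nontrivial reduced word
$w=w(x_1,\ldots,x_n)$ of length $\ell$ in a free group, and say that a group
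satisfies $w$ if all values of $w$ in it are equal to $1$. If $A^\times$
satisfies some such word, then $A$ is a GI-algebra. If $A$ satisfies a nonzero
polynomial identity, then it is a PI-algebra.

Hartley conjectured that the group algebra of a periodic group is a PI-algebra
as soon as it is a GI-algebra. Following the work in \cite{GJV}, this was
confirmed in \cite{GSV} for infinite fields and in \cite{Liu99} for all
fields. The next proposition records what we need from the subsequent study of
general algebraic algebras. Part (1) is due to Liu \cite{Liu00}. Part (2) is
contained in Proposition 1.1 of \cite{JRS}, which builds on
\cite{BRT,DG,DJJ,Liu00}.

\begin{prop}\label{known}
Let $A$ be an algebraic algebra over $\F$.
\begin{enumerate}
\item If $A$ is a GI-algebra, then $A$ is locally finite.
\item Let $\F$ be infinite. Then $A$ is a GI-algebra if and only if it
satisfies a polynomial identity that fails in $M_2(\F)$. In this case $A$ is
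commutative modulo its prime radical.
\end{enumerate}
\end{prop}

An algebra is algebraically generated if it has a generating set of algebraic
elements. Jespers, Riley and Siciliano \cite{JRS} posed the following two
problems. The first, Hartley's problem for algebraic algebras, had already
been studied in \cite{Liu00}.

\begin{prob}\label{P1}
Must an algebraic GI-algebra over a finite field be a PI-algebra?
\end{prob}

\begin{prob}\label{P2}
Must an algebraically generated GI-algebra be locally finite?
\end{prob}

In \cite{JRS}, Problem \ref{P1} is reduced to a uniform statement about
nilpotent algebras, and is solved when $A^\times$ is solvable or bounded
Engel. In Section 2 we solve it in general. The polynomial identity that we
obtain depends on $\ell$ alone (Theorem \ref{PI}). We then give the
counterpart of Proposition \ref{known}(2) for finite fields (Theorem
\ref{char}). Together these show that, over any field, an algebraic algebra is
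a GI-algebra exactly when it satisfies a polynomial identity that fails in
$M_2(\F[t])$.

The difficulty over a finite field is that the homogeneous components of the
power series $w(1+X_1,\ldots,1+X_n)-1$ cannot be separated by scaling the
variables. On a nilpotent algebra one obtains a multilinear identity only
modulo terms of higher degree. From this congruence we derive two inclusions,
running in opposite directions, between the ideals generated by the powers of
one suitable element. They combine to give $J^\ell=J^{\ell+1}$ for one of
these ideals $J$, and so $J^\ell=0$.

Over infinite fields, Problem \ref{P2} has been solved for algebras generated
by nilpotent elements \cite{BRT}, for group algebras of groups generated by
periodic elements \cite{DJJ}, and, if the field is also perfect, for
restricted enveloping algebras of algebraically generated restricted Lie
algebras \cite[Theorem 3.1]{JRS}. In Section 3 we solve it for all algebras
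over infinite fields, and also over finite fields with at least $\ell+2$
elements (Theorem \ref{LF}). We do not settle it for smaller fields, but we
reduce that case to a question about domains. In Section 4 we show that, for
restricted enveloping algebras, no hypothesis on the field is needed (Theorem
\ref{uL}).

Two standard facts are used repeatedly. First, the matrices $1+fe_{12}$ and
$1+tfe_{21}$, with $f\in\F[t]$, form two infinite subgroups of
${\rm SL}_2(\F[t])$ that generate their free product \cite{Na}. Hence the
group they generate does not satisfy $w$. Specializing $t$, we see that
${\rm GL}_2(K)$ does not satisfy $w$ if $K$ is an extension field of $\F$ that
is infinite or sufficiently large.

The second fact is the Posner--Rowen theorem (see \cite{Ro}). Every nonzero
ideal of a semiprime PI-algebra contains a nonzero central element, and the
central localization of a prime PI-algebra $R$ is a finite-dimensional central
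simple algebra. Thus, if the center of $R$ is finite, then $R$ is a matrix
algebra over a finite field. If the center is infinite, then $R$ embeds in some
$M_r(K)$, with $K$ algebraically closed, in such a way that every nonzero ideal
of $R$ is Zariski dense.

\section{Algebraic GI-algebras}

Consider the polynomial
$$
c_\ell(x,y)=\sum_{\pi}\sgn(\pi)\,x^{\pi(0)}yx^{\pi(1)}y\cdots yx^{\pi(\ell)},
$$
where $\pi$ runs over the permutations of $\{0,1,\ldots,\ell\}$. It is nonzero
and has degree $\ell(\ell+3)/2\le(\ell+1)^2$. This section is devoted to the
following two theorems.

\begin{thm}\label{PI}
Let $A$ be an algebraic algebra over an arbitrary field. If $A^\times$
satisfies a group identity of length $\ell$, then $A$ satisfies the polynomial
identity
$$c_\ell(x,y)^{(\ell+1)^4}=0.$$
\end{thm}

\begin{thm}\label{char}
For an algebraic algebra $A$ over a finite field $\F$ of characteristic $p$,
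the following are equivalent.
\begin{enumerate}
\item $A$ is a GI-algebra.
\item $A$ satisfies $\big((x^{2e}-x^e)[y,z]\big)^k=0$ for some $e,k\ge1$.
\item $A$ satisfies a polynomial identity that fails in $M_2(\F[t])$.
\item $A^\times$ satisfies $(x^e,y^e)^{p^k}=1$ for some $e,k\ge1$.
\end{enumerate}
\end{thm}

We begin with the usual linearization of the Magnus expansion (compare
\cite{WZ}).

\begin{lem}\label{magnus}
There is a multilinear polynomial
$$
m(z_1,\ldots,z_\ell)=z_1\cdots z_\ell+\sum_{\sigma\ne1}\alpha_\sigma
z_{\sigma(1)}\cdots z_{\sigma(\ell)}\qquad(\alpha_\sigma\in\F)
$$
such that $m(S,\ldots,S)\subseteq S^{\ell+1}$ for every nilpotent algebra $S$
whose adjoint group $1+S$ satisfies $w$.
\end{lem}

\Proof
Write $w=x_{i_1}^{n_1}\cdots x_{i_k}^{n_k}$ with $n_j\neq0$ and
$i_j\ne i_{j+1}$. We have $(1+X)^{n_j}=1+\beta_jX^{a_j}+\cdots$ with
$\beta_j\ne0$ and $1\le a_j\le|n_j|$. The monomial
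$X_{i_1}^{a_1}\cdots X_{i_k}^{a_k}$ then has coefficient
$\beta_1\cdots\beta_k$ in the power series $f=w(1+X_1,\ldots,1+X_n)-1$. So the
least degree $d$ of a term of $f$ satisfies $1\le d\le\ell$. Choose a term
$\alpha X_{j_1}\cdots X_{j_d}$ of $f$ with $\alpha\ne0$.

Replace each $X_i$ by the sum of those variables $z_s$ for which $j_s=i$, and
keep only the terms involving all of $z_1,\ldots,z_d$. By
inclusion--exclusion, the resulting series is a signed sum of specializations
of $f$, so it vanishes on $S$. It has the form
$m_0+(\mbox{terms of degree}>d)$, where $m_0$ is multilinear and contains
$z_1\cdots z_d$ with coefficient $\alpha$. Hence
$m_0(S,\ldots,S)\subseteq S^{d+1}$, and we may take
$m=\alpha^{-1}m_0z_{d+1}\cdots z_\ell$.
\qed

In the next three statements, $A$ is any algebra and $N$ is a nilpotent ideal
of $A$ such that $1+N$ satisfies $w$. We write $\langle a\rangle=AaA$. The
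first lemma adapts Amitsur's argument for nilpotent elements of PI-rings (see
\cite{Ro}). An analogue of Amitsur's result for GI-rings is in \cite{BKL}.

\begin{lem}\label{up}
If $a\in N$, then
$\langle a^\ell\rangle^{\ell+1}\subseteq\langle a^{\ell+1}\rangle$.
\end{lem}

\Proof
Let $r_1,\ldots,r_\ell\in A$, and let $S\subseteq N$ be the nilpotent algebra
generated by the elements $z_j=a^{\ell+1-j}r_ja^j$, $1\le j\le\ell$. If
$i\ge j$, then $z_iz_j\in\langle a^{\ell+1}\rangle$. Therefore
$\langle a^{\ell+1}\rangle$ contains $S^{\ell+1}$, as well as
$z_{\sigma(1)}\cdots z_{\sigma(\ell)}$ for every $\sigma\ne1$. By Lemma
\ref{magnus}, it also contains
$z_1\cdots z_\ell=a^\ell r_1a^\ell r_2\cdots a^\ell r_\ell a^\ell$.
\qed

The next lemma gives an inclusion in the other direction. Its first step uses
the device of commuting variables, familiar from Formanek's construction of
central polynomials \cite{Fo} and from the fact that PI-algebras satisfy an
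identity of algebraicity.

\begin{lem}\label{down}
Let $x,y\in A$ and $c=c_\ell(x,y)$. Then $(cJ)^\ell\subseteq J^{\ell+1}$ for
every ideal $J$ of $A$ contained in $N$.
\end{lem}

\Proof
We first show that, for all $z_1,\ldots,z_\ell\in J$,
\begin{equation}\label{V}
V(z_1,\ldots,z_\ell):=\sum_\pi\sgn(\pi)\,
x^{\pi(0)}z_1x^{\pi(1)}\cdots z_\ell x^{\pi(\ell)}\in J^{\ell+1}.
\end{equation}
In commuting variables $s_i,t_j$, expand
$$
P=\prod_{1\le i\le j\le\ell}(t_j-s_i)
=\sum_{a,b}P_{ab}\,s_1^{a_1}t_1^{b_1}\cdots s_\ell^{a_\ell}t_\ell^{b_\ell}.
$$
By Lemma \ref{magnus} with $S=J$, the element
$$
\sum_{a,b}P_{ab}\,m(x^{a_1}z_1x^{b_1},\ldots,x^{a_\ell}z_\ell x^{b_\ell})
$$
lies in $J^{\ell+1}$. In a monomial of $m$ with $\sigma\ne1$, some $z_j$ is
immediately followed by some $z_i$ with $i<j$. The exponents $b_j$ and $a_i$
then enter only through their sum. As $P$ vanishes when $t_j=s_i$, this
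monomial contributes zero. The contribution of $z_1\cdots z_\ell$ is found by
putting $s_i=\xi_{i-1}$ and $t_j=\xi_j$, where $\xi_j$ records the power of $x$
in the $j$-th gap, $0\le j\le \ell$. This turns $P$ into the Vandermonde
determinant
$$
\prod_{0\le i<j\le\ell}(\xi_j-\xi_i)
=\sum_\pi\sgn(\pi)\,\xi_0^{\pi(0)}\cdots\xi_\ell^{\pi(\ell)},
$$
and (\ref{V}) follows.

Now let
$C(u_0,\ldots,u_\ell)=\sum_\pi\sgn(\pi)\,u_{\pi(0)}yu_{\pi(1)}y\cdots
yu_{\pi(\ell)}$. For $1\le i\le\ell$ and $r\in A$, put
$$E_i(r)=C(1,x,\ldots,x^{i-1},r,x^{i+1},\ldots,x^\ell).$$
Since $C$ is alternating, $E_i(x^i)=c$, while $E_i(x^j)=0$ for
$0\le j\le\ell$, $j\ne i$. Consequently
$$
\sum_\pi\sgn(\pi)\,E_1(x^{\pi(0)})z_1E_2(x^{\pi(1)})z_2\cdots
E_\ell(x^{\pi(\ell-1)})z_\ell x^{\pi(\ell)}=\pm\,cz_1cz_2\cdots cz_\ell .
$$
On the other hand, each $E_i$ is a sum of maps $r\mapsto u_irv_i$ with
$u_i,v_i\in A$. So the left-hand side is a sum of elements
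$$
u_1V(v_1z_1u_2,\ \ldots,\ v_{\ell-1}z_{\ell-1}u_\ell,\ v_\ell z_\ell),
$$
and these lie in $J^{\ell+1}$ by (\ref{V}).
\qed

\begin{prop}\label{core}
If $x,y\in A$ and $c=c_\ell(x,y)$ lies in $N$, then $c^{(\ell+1)^4}=0$.
\end{prop}

\Proof
Put $I_k=\langle c^k\rangle$ for $k\ge1$. Since $I_{k+1}\subseteq AcI_k$,
Lemma \ref{down} gives
$$I_{k+1}^\ell\subseteq A(cI_k)^\ell\subseteq I_k^{\ell+1}.$$
Hence $I_{k+1}^e\subseteq I_k^{e+1}$ for all $e\ge\ell$, and by induction
$I_{k+s}^\ell\subseteq I_k^{\ell+s}$ for all $s\geq1$. Take
$s=\ell^2+\ell+1$, $k=s\ell$ and $J=I_{s(\ell+1)}$. Lemma \ref{up}, with
$a=c^s$, says that $I_{s\ell}^{\ell+1}\subseteq J$. As $\ell+s=(\ell+1)^2$, we
obtain
$$J^\ell\subseteq I_{s\ell}^{(\ell+1)^2}\subseteq J^{\ell+1}.$$
But $J$ is nilpotent, so $J^\ell=0$. Thus $c^{s\ell(\ell+1)}=0$, and
$s\ell(\ell+1)\le(\ell+1)^4$.
\qed

\Proofof{Theorem \ref{PI}}
Let $x,y\in A$. By Proposition \ref{known}(1), they generate a
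finite-dimensional subalgebra $H$. By Proposition \ref{core}, it is enough to
show that $c_\ell$ vanishes on $H/\J(H)$. This algebra is a direct sum of
matrix algebras $M_r(K)$ over fields. For finite $\F$ this is Wedderburn's
theorem, and for infinite $\F$ it holds with $r=1$ by Proposition
\ref{known}(2).

Units lift modulo $\J(H)$, so each ${\rm GL}_r(K)$ satisfies $w$. This forces
$r\le\ell$. Otherwise Lemma \ref{magnus} would apply to the algebra $S$ of
strictly upper triangular matrices of size $\ell+1$, whereas $S^{\ell+1}=0$
and $m(e_{12},e_{23},\ldots,e_{\ell,\ell+1})=e_{1,\ell+1}$. By the
Cayley--Hamilton theorem, $1,x,\ldots,x^\ell$ are therefore linearly dependent
over $K$ for each $x\in M_r(K)$. As $c_\ell$ is alternating in these powers,
it vanishes on $M_r(K)$.
\qed

\Proofof{Theorem \ref{char}}
(1)$\Rightarrow$(2). Let $A^\times$ satisfy $w$. There are only finitely many
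algebras $M_r(K)$, with $r\ge2$ and $K$ a finite extension of $\F$, whose unit
groups satisfy $w$. Indeed, we have just seen that $r\le\ell$, and $|K|$ is
bounded by the first fact recalled in the Introduction. Choose $e$ so that all
these algebras satisfy $x^{2e}=x^e$, and put $h=(x^{2e}-x^e)[y,z]$.

For a triple $\omega\in A^3$, let $H_\omega$ be the finite subalgebra
generated by its entries. Then $h(\omega)\in\J(H_\omega)$. Set
$$
B=\prod_\omega H_\omega,\qquad I=\prod_\omega\J(H_\omega),\qquad
b=(h(\omega))_\omega\in I.
$$
The element $b$ is a value of $h$ on $B$, the algebra $B$ is a PI-algebra by
Theorem \ref{PI}, and $1+I$ is a group that satisfies $w$.

Let $R$ be a prime image of $B$, and suppose that the image $\bar I$ of $I$ is
nonzero. Since $1+\bar I$ consists of units, $\bar I\ne R$. So $R$ is not
simple, and its center must be infinite. By the Posner--Rowen theorem,
$1+\bar I$ is Zariski dense in some ${\rm GL}_r(K)$ with $K$ algebraically
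closed. Then ${\rm GL}_r(K)$ satisfies $w$, so $r=1$ and $R$ is commutative.
Thus $b$ maps to zero in every prime image of $B$, whether or not $\bar I=0$.
Hence $b^k=0$ for some $k$, which is (2).

(2)$\Rightarrow$(3). Take $x=t\cdot1$, $y=e_{12}$ and $z=e_{21}$.

(3)$\Rightarrow$(4). Let $f$ be the given identity. Specializing $t$ shows that
$f$ fails in $M_2(K)$ for every infinite or sufficiently large extension field
$K$ of $\F$. Also, $f$ fails in $M_r(K)$ when $2r>\deg f$. By the
Posner--Rowen theorem, a noncommutative prime algebra satisfying $f$ is
therefore one of finitely many finite matrix algebras. Let $e$ be a common
multiple of the exponents of their unit groups. Let $B$ be the direct power of
$A$ indexed by $A^\times\times A^\times$, and let $X,Y\in B^\times$ be the two
coordinate projections. Then $(X^e,Y^e)-1$ vanishes in every prime image of
$B$, so its $p^k$-th power is zero for some $k$. This gives (4).

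The implication (4)$\Rightarrow$(1) is clear.
\qed

Proposition \ref{core}, applied to $\F\cdot1+N$, shows that all nilpotent
algebras $N$ whose adjoint groups satisfy $w$ have a common polynomial
identity. This is the uniform statement asked for in \cite{JRS}. The word $w$
enters its proof only through the power series $f$ of Lemma \ref{magnus}. The
same conclusion therefore holds for the nilpotent algebras on which any given
nonzero power series without constant term vanishes, with $\ell$ equal to the
order of that series.

The degree in Theorem \ref{PI} must grow at least linearly with $\ell$. For
example, let $\ell$ be a power of $2$, and let $N$ be the relatively free
$\F_2$-algebra of infinite rank with $N^\ell=0$. The units of $\F_2\cdot1+N$
satisfy $x^\ell=1$, but $N$ has no identity of degree less than $\ell$. We do
not know the optimal degree.

\section{Algebraically generated GI-algebras}

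Our answer to Problem \ref{P2} is as follows.

\begin{thm}\label{LF}
Let $A$ be an algebraically generated algebra whose units satisfy a group
identity of length $\ell$. If $\F$ is infinite, or more generally if
$|\F|\ge\ell+2$, then $A$ is a locally finite PI-algebra.
\end{thm}

We recall some facts on local finiteness from Chapter X of \cite{Ja}. The
class of locally finite algebras is closed under extensions, and it contains
all algebraic algebras of bounded degree. Each algebra $A$ has a largest
locally finite ideal $\LF(A)$, and $\LF(A/\LF(A))=0$. Moreover, $\LF(A)$
contains every locally finite right ideal $\rho$. Indeed, finitely many
elements $a_ix_i$, with $a_i\in A$ and $x_i\in\rho$, generate a subalgebra of
$\sum_{i,j}a_iSx_j$, where $S$ is the finite-dimensional unital algebra
generated by the products $x_ia_j\in\rho$.

Units need not lift modulo $\LF(A)$. We therefore work with the subgroup
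$\Gamma(A)$ of $A^\times$ generated by the algebraic units. If $I$ is a locally
finite ideal, then $\Gamma(A)$ maps onto $\Gamma(A/I)$. This is because a
preimage $x$ of an algebraic element is algebraic, and units lift along any
surjection from the finite-dimensional algebra $\F[x]$.

The first step of the proof is valid over all fields. The next lemma is a
version of one from \cite{GSV,Liu99}, and the proposition after it is a variant
of results in \cite{DJJ} and \cite{LL} on algebras generated by units. We
include proofs because our hypotheses are different.

\begin{lem}\label{sq}
If $\Gamma(A)$ satisfies $w$, then there is a nonzero $g\in\F[t]$ such that
$g(uv)=0$ for all $u,v\in A$ with $u^2=v^2=0$.
\end{lem}

\Proof
Map $\Lambda=\F\langle u,v\rangle/(u^2,v^2)$ to $M_2(\F[t])$ by
$u\mapsto e_{12}$ and $v\mapsto te_{21}$. For $f\in\F[t]$, the unipotent
elements $1+f(uv)u$ and $1+f(vu)v$ map to $1+fe_{12}$ and $1+tfe_{21}$. So $w$
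has a value $1+\varphi$, on the group generated by these elements, such that
$\varphi$ has a nonzero image. On the other hand, every homomorphism
$\Lambda\to A$ sends this group into $\Gamma(A)$, and so annihilates $\varphi$.

One of $\varphi$, $v\varphi$, $\varphi v$, $v\varphi v$, say $\psi$, maps to a
matrix with nonzero $(2,1)$ entry. Then $u\psi u\ne0$. As
$u\Lambda u\subseteq\F[uv]u$, we have $u\psi u=g_0(uv)u$ with $g_0\neq0$, and
we take $g=tg_0$.
\qed

\begin{prop}\label{red}
Let $A$ be an algebraically generated algebra over any field. If $\Gamma(A)$
satisfies $w$, then $A/\LF(A)$ is reduced.
\end{prop}

\Proof
We may assume that $\LF(A)=0$, so that $A$ is semiprime. The set
$$T=\{x\in A: axb=0\mbox{ whenever }a,b\in A\mbox{ and }ab=0\}$$
is a unital subalgebra. It suffices to prove that $T=A$, for then $u^2=0$
implies $uAu=0$ and hence $u=0$.

Let $ab=0$, $u^2=0$ and $r\in A$. Then $(bra)^2=0$, so Lemma \ref{sq} gives
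$$g(aubr)\,aubr=a\,g(ubra)\,ubr=0.$$
The right ideal $aubA$ is thus algebraic of bounded degree, and so it is zero.
Hence $T$ contains every element of square zero. In particular, if $e$ is an
idempotent, then $er(1-e)\in T$, and the choice $a=e$, $b=1-e$ gives
$er(1-e)=0$. Likewise $(1-e)re=0$, so all idempotents are central. Also, if
$ab=0$ and $\gamma\in A^\times$, then $\gamma bra\gamma^{-1}\in T$, whence
\begin{equation}\label{inv}
(a\gamma b)A(a\gamma^{-1}b)=0.
\end{equation}

Now let $x$ be algebraic, and let $B$ be a local direct summand of $\F[x]$,
with identity element $e$. Fix $a,b$ with $ab=0$ and a prime ideal $P$ of $A$.
The subspace $U=\{\beta\in B:a\beta b\in P\}$ contains $e$. For
$\beta\in B^\times$, apply (\ref{inv}) with $ae$ in place of $a$ and with
$\gamma=\beta+1-e$. This shows that $\beta\in U$ or $\beta^{-1}\in U$.

We claim that $U=B$. If $\F$ is infinite, then $B^\times$ is irreducible and
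dense in $B$ for the Zariski topology, and the claim follows. Let $\F$ be
finite and suppose that $U\ne B$. Then $U$ contains at most half of the units
of $B$. Indeed, either $U$ contains at most half of each coset of $\J(B)$, or
$U/\J(B)$ is a proper subspace of the field $B/\J(B)$. Since $e$ lies both in
$U\cap B^\times$ and in the set of its inverses, these two sets cannot cover
$B^\times$. This contradiction proves the claim.

Thus $aBb$ lies in every prime ideal, and so $aBb=0$. Hence $T$ contains all
algebraic elements, and $T=A$.
\qed

A reduced algebra is a subdirect product of domains (see
\cite[Theorem 12.7]{Lam}). In a domain, each algebraic element generates a
field. In the next two statements, $D$ is a domain generated over $\F$ by a
family of subfields $K_i$, each of finite degree over $\F$. We assume that the
group $G$ generated by the $K_i^\times$ satisfies $w$, and that
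$|\F|\ge\ell+2$.

\begin{lem}\label{ext}
For every extension field $E$ of $\F$, the subgroup of
$(D\otimes_\F E)^\times$ generated by the groups $(K_i\otimes_\F E)^\times$
satisfies $w$.
\end{lem}

\Proof
We may take $E$ algebraically closed. Write each argument of $w$ as a product
of factors from the groups $(K_i\otimes E)^\times$. The value of $w$ is $1$
when all the factors lie in the groups $K_i^\times$, and we remove this
restriction from one factor at a time. So let $K=K_i$, and let $W(k)$ be a
product of fixed elements of $D\otimes E$ and of at most $\ell$ factors
$k^{\pm1}$. We must show that if $W=1$ on $K^\times$, then $W=1$ on
$(K\otimes E)^\times$. For infinite $\F$ this holds because $W$ is a rational
map and $K^\times$ is Zariski dense in $K\otimes E$.

Let $|\F|=q$ and $|K|=q^r$, and fix an embedding of $K$ in $E$. Then
$K\otimes E$ has a basis of orthogonal idempotents $e_0,\ldots,e_{r-1}$ with
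$k\otimes1=\sum_jk^{q^j}e_j$ for $k\in K$. The expression
$W(\sum_jt_je_j)-1$ is a Laurent polynomial in the $t_j$, with coefficients in
$D\otimes E$. Any two exponents of $t_j$ in it differ by at most
$\ell\le q-2$. If the integers $d_j$ are not all zero and $|d_j|\le q-2$, then
$0<|\sum_jd_jq^j|<q^r-1$. Hence the substitution $t_j=k^{q^j}$ turns distinct
monomials of this polynomial into distinct characters of $K^\times$. By the
linear independence of characters, all the coefficients are zero.
\qed

\begin{prop}\label{dom}
The domain $D$ is commutative.
\end{prop}

\Proof
By Lemma \ref{ext}, we may replace $D$ by the domain $D\otimes\F(t)$, and so
assume that $\F$ is infinite. Let $C$ be the extended centroid of $D$. The
central closure $DC$ is again a domain. It is generated over $C$ by the fields
$K_iC$, whose units lift to units of $K_i\otimes C$. By Lemma \ref{ext} once
more, we may replace $D$ and $\F$ by $DC$ and $C$. We can then use Martindale's
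lemma \cite{Ma}: if $a_0,\ldots,a_{r-1}\in D$ are linearly independent over
$\F$ and $\sum_ja_jxb_j=0$ for all $x\in D$, then all $b_j$ are zero.

Suppose that some $a\in K_i$ is not central. Its minimal polynomial $f$ is
irreducible of degree $r\ge2$. Write
$$
\frac{f(X)-f(Y)}{X-Y}=\theta(X,Y)=\sum_{j=0}^{r-1}X^j\theta_j(Y),
\qquad\theta_{r-1}=1,
$$
and define, for $x,\gamma,\delta\in D$,
$$
\tau(x)=\sum_ja^jx\,\theta_j(a),\qquad
\Phi(\gamma,\delta)=\tau(\gamma[a,\delta]).
$$
Since $[a,\tau(x)]=f(a)x-xf(a)=0$, all values of $\Phi$ commute with $a$. Next,
suppose that $\Phi(\gamma,\delta)=0$ for a fixed $\delta$ and all $\gamma$.
Martindale's lemma then gives $[a,\delta]=[a,\delta]\theta_{r-1}(a)=0$. So the
bilinear map $\Phi$ is nonzero. As $G$ spans $D$, it is nonzero on $G\times G$.

For $\mu\in\F$ put $h=a-\mu\in G$, so that $h^{-1}=-\theta(a,\mu)/f(\mu)$. Take
$u_j,g_j,v_j\in G$ for $1\le j\le n$, and substitute $x_j=u_jh^{-1}g_jhv_j$
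in $w$. The result has the form
$$
\delta_0\,(h^{-1}\gamma_1h\delta_1)(h^{-1}\gamma_2h\delta_2)\cdots
(h^{-1}\gamma_\ell h\delta_\ell)=1.
$$
Here each $\gamma_k$ is some $g_j^{\pm1}$, and each $\delta_k$ is a product of
one or two of the $u_j^{\pm1},v_j^{\pm1}$. Because $w$ is reduced, no
$\delta_k$ involves the same letter twice. Thus, for each fixed $k\geq1$, the
pair $(\gamma_k,\delta_k)$ takes every value in $G\times G$ as the
$u_j,g_j,v_j$ vary.

Clearing denominators, we obtain
$$
\delta_0\prod_{k=1}^\ell\big(\theta(a,\mu)\,\gamma_k\,(a-\mu)\,\delta_k\big)
=(-f(\mu))^\ell .
$$
Since $\F$ is infinite, this is an equality in the polynomial ring $D[\mu]$.
Make $D$ a left $D[\mu]$-module by letting $D$ act by left multiplication and
$\mu$ by right multiplication by $a$. Then $\theta(a,\mu)$, $a-\mu$ and
$f(\mu)$ act as $\tau$, $\ad\,a$ and $0$. If $z$ commutes with $a$, then the
$k$-th factor sends $z$ to $\Phi(\gamma_k,\delta_k)z$, which again commutes
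with $a$. Applying both sides to $1\in D$ and cancelling $\delta_0$, we get
\begin{equation}\label{prod}
\Phi(\gamma_1,\delta_1)\Phi(\gamma_2,\delta_2)\cdots
\Phi(\gamma_\ell,\delta_\ell)=0
\end{equation}
for every tuple $(u_j,g_j,v_j)_j\in G^{3n}$.

For each $k$, choose a tuple at which the $k$-th factor of (\ref{prod}) is
nonzero. By inserting factors equal to $1$, we can find a single sequence
$i_1,\ldots,i_s$ such that all entries of these $\ell$ tuples lie in
$K_{i_1}^\times\cdots K_{i_s}^\times$. Parametrize tuples by the vector space
$(K_{i_1}\oplus\cdots\oplus K_{i_s})^{3n}$. Each factor of (\ref{prod}) becomes
a nonzero rational map on this space, with values in a finite-dimensional
subspace of $D$. As $\F$ is infinite, there is a point with nonzero entries at
which all $\ell$ factors are nonzero. This contradicts (\ref{prod}), because
$D$ is a domain.
\qed

\Proofof{Theorem \ref{LF}}
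Let $D$ be a domain that is a homomorphic image of $A$. It is generated by the
images of the algebras $\F[x]$, with $x\in A$ algebraic. These images are
fields, and their nonzero elements lift to units of $A$. By Proposition
\ref{dom}, $D$ is commutative. By Proposition \ref{red}, $A/\LF(A)$ is a
subdirect product of such domains. It is therefore commutative and
algebraically generated, hence locally finite. So $A$ is locally finite, and
Theorem \ref{PI} shows that it is a PI-algebra.
\qed

If the minimal polynomials of the generators split over $\F$, then every domain
that is an image of $A$ is equal to $\F$. Proposition \ref{dom} is then not
needed, and we obtain the following result for all fields.

\begin{cor}\label{split}
Let $A$ be a GI-algebra over any field $\F$. Suppose that $A$ is generated by
algebraic elements whose minimal polynomials split over $\F$, for instance by
nilpotent elements and idempotents. Then $A$ is a locally finite PI-algebra.
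\end{cor}

\section{Applications to restricted enveloping algebras}

Let $L$ be a restricted Lie algebra over a field $\F$ of characteristic $p>0$,
with restricted enveloping algebra $u(L)$. For $Y\subseteq L$, let
$\langle Y\rangle_p$ be the restricted subalgebra generated by $Y$. An element
$x\in L$ is algebraic if $\langle x\rangle_p$ is finite-dimensional, or
equivalently if $x$ is algebraic in $u(L)$. As in \cite{JRS}, we call $L$
algebraically generated if such elements generate it as a restricted Lie
algebra. The next theorem was obtained for infinite perfect fields in
\cite[Theorem 3.1]{JRS}.

\begin{thm}\label{uL}
Let $L$ be an algebraically generated restricted Lie algebra over an arbitrary
field of characteristic $p>0$. If $u(L)$ is a GI-algebra, then it is a locally
finite PI-algebra.
\end{thm}

By Theorems \ref{PI} and \ref{LF}, it remains to prove local finiteness when
$\F$ is finite. We do so assuming only that $\Gamma(u(L))$ satisfies $w$. Put
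$R=u(L)$ and $I=\LF(R)$. The restricted ideal $L\cap I$ generates an ideal of
$R$ contained in $I$, so we may factor it out. Thus, until the end of the
proof, we assume that
$$\F\mbox{ is finite},\qquad L\cap I=0.$$
By Proposition \ref{red}, $R/I$ is reduced. In particular, $L$ has no nonzero
$p$-nilpotent elements.

It follows that $u(M)$ is reduced for every abelian restricted subalgebra $M$
(compare \cite[Lemma 3.2]{JRS}). Indeed, $\F$ is perfect, so the $p$-map takes
a basis of $M$ to a linearly independent set. By the PBW theorem, the $p$-th
power map on $u(M)$ is then injective.

Hence an algebraic element $x\in L$ satisfies $x^Q=x$ for some power $Q>1$ of
$p$. Therefore $L=C_L(x)\oplus[x,L]$, and $\ad\,x$ is injective on $[x,L]$.
The element $\varepsilon_x=1-x^{Q-1}$ is a nonzero idempotent of
$u(\langle x\rangle_p)$ annihilated by $x$, so that
$\varepsilon_x[x,L]\varepsilon_x=0$. Since idempotents of the reduced algebra
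$R/I$ are central,
\begin{equation}\label{eps}
\varepsilon_x[x,L]\subseteq I.
\end{equation}

Consider the restricted ideal $\Delta(L)=\{y\in L:\dim[y,L]<\infty\}$. We need
the following consequence of the semiprimeness criterion of Bergen and Passman
\cite[Corollary 6.4]{BP}, a criterion also used in \cite{JRS}: if
$u(\Delta(L))$ is reduced, then $u(L)$ is semiprime.

\begin{lem}\label{delta}
The ideal $\Delta(L)$ is central in $L$, and $R$ is semiprime.
\end{lem}

\Proof
Let $x\in L$ be algebraic and let $y\in\Delta(L)$. The span $Y$ of the elements
$(\ad\,x)^ky$, $k\ge1$, is a finite-dimensional subspace of
$\Delta(L)\cap[x,L]$. The subalgebra $S=\langle Y\rangle_p$ is normalized by
$x$, and $\varepsilon_xS\subseteq\varepsilon_xYR\subseteq I$ by (\ref{eps}).
Its center $Z=S\cap C_L(Y)$ has finite codimension in $S$, and is also
normalized by $x$.

Let $z\in Z$. Since $[z,x]\in Z$, the element $z^p$ commutes with $x$. As
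$\varepsilon_xz^p\in I$ is algebraic, we get $\varepsilon_xf(z^p)=0$ for some
nonzero polynomial $f$. If $z$ were not algebraic, then we would have
$f(z^p)\ne0$ and $\langle x\rangle_p\cap\langle z\rangle_p=0$, contrary to the
PBW theorem. Thus $u(Z)$ is locally finite. The finitely generated algebra
$u(S)$ is a finitely generated module over its central subalgebra $u(Z)$, so it
is finite-dimensional.

Consequently $u(\langle x\rangle_p+S)$ is finite. Its image in $R/I$ is a
finite reduced ring, which is commutative by Wedderburn's theorem. Hence
$[x,Y]\subseteq L\cap I=0$. As $Y\subseteq[x,L]$, this gives $Y=0$, that is,
$[x,y]=0$. So $\Delta(L)$ commutes with the generators of $L$. In particular
it is abelian, $u(\Delta(L))$ is reduced, and $R$ is semiprime.
\qed

\Proofof{Theorem \ref{uL}}
Suppose first that $I=0$, and let $x\in L$ be algebraic. By (\ref{eps}) and the
PBW theorem, $[x,L]\subseteq\langle x\rangle_p\subseteq C_L(x)$, so $[x,L]=0$.
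Thus $R$ is commutative and algebraically generated, and hence locally finite.

Now suppose that $I\ne0$. The algebra $\F\cdot1+I$ is algebraic and its units
lie in $\Gamma(R)$, so it is a PI-algebra by Theorem \ref{PI}. It is semiprime
by Lemma \ref{delta}. By the Posner--Rowen theorem, $I$ contains a nonzero
element that is central in $I$. This element is algebraic and not nilpotent,
so one of its powers is a nonzero idempotent $e$. For $r\in R$ we have
$er=(er)e=e(re)=re$, so $e$ is central in $R$.

Every finite subset of $R$ lies in $u(S)$ for some finitely generated
restricted subalgebra $S$ with $e\in u(S)$. The algebra $eu(S)$ is a finitely
generated subalgebra of $I$, so it is finite-dimensional. On the other hand,
the PBW expansion of $e$ involves only finitely many elements of a basis of
$S$. The products $es$, where $s$ runs over the other basis elements, are
linearly independent. Hence $S$ and $u(S)$ are finite-dimensional, and $R$ is
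locally finite.
\qed

The restricted Lie algebras $L$ for which $u(L)$ is a PI-algebra were
determined by Passman \cite{Pa} and Petrogradsky \cite{Pe}. Their theorem
states that this happens exactly when $L$ has subalgebras $B$ and $H$ as in the
next corollary. We therefore obtain the Lie analogue of Hartley's conjecture in
the following form.

\begin{cor}
Let $L$ be an algebraically generated restricted Lie algebra over any field of
characteristic $p>0$, and suppose that $u(L)$ is a GI-algebra. Then $L$ is
locally finite, and it has restricted subalgebras $B\subseteq H$ such that
\begin{enumerate}
\item $B$ and $L/H$ are finite-dimensional;
\item $[H,H]\subseteq B$ and $[H,B]=0$;
\item $B$ is $p$-nilpotent.
\end{enumerate}
\end{cor}

For general algebras, we have left Problem \ref{P2} open when $|\F|\le\ell+1$.
The proof of Theorem \ref{LF} uses the size of the field only through Lemma
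\ref{ext}. It shows that a positive answer to the following question would
settle this last case.

\begin{prob}
Let $D$ be a domain generated by finite subfields whose multiplicative groups
generate a group satisfying a group identity. Must $D$ be commutative?
\end{prob}

\end{document}
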